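\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cS}{{\cal S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{{\rm d}}
\newcommand{\av}[1]{\langle #1\rangle^\circ}

\begin{document}

\title{Exact convergence rate of the free entropy for anharmonic many-particle systems in contact with several heat baths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massive particles with anharmonic interactions, some or all of which are coupled to Langevin heat baths at arbitrary temperatures, are studied without any small parameter. The free entropy of such a system, which up to a constant is minus the Kullback-Leibler entropy relative to the stationary distribution, never decreases. Under growth and hypoellipticity conditions on the potential, the optimal exponential rate at which it approaches its maximum, uniformly over all initial distributions, is shown to be $\Lambda=\min(2\lambda,\alpha)$. Here $\lambda$ is the decay rate of stationary correlations and $\alpha$ is the rate at which the mean energy decays from states of very high energy. Moreover, $\Lambda$ is positive if and only if $\alpha$ is positive, a criterion that requires no knowledge of the stationary distribution. Exponential convergence follows for pinned Fermi-Pasta-Ulam-Tsingou chains with arbitrarily strong and possibly non-convex anharmonicity, whereas for boundary-driven chains it was previously known only for weak anharmonicity. For the $\phi^4$ chain it is shown to fail. The derivation also yields a pointwise lower bound on the stationary density in terms of the Boltzmann weight of the coldest bath.
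\end{abstract}

\maketitle

\section{Introduction}

Particles that exchange energy with heat baths at different temperatures are among the simplest systems with a non-equilibrium (NEQ) stationary state. They serve as models for heat conduction \cite{RLL,LLP} and for active mixtures \cite{GJ}. The approach of the distribution $\rho(z,t)$ to the stationary distribution $\rho^\circ(z)$ is measured by the Kullback-Leibler entropy
\begin{equation}\label{D}
D(t)=\int \dd z\,\rho(z,t)\ln\frac{\rho(z,t)}{\rho^\circ(z)}=\cS^\circ_{\rm free}-\cS_{\rm free}(t),
\end{equation}
where we set $k_B=1$. For harmonic interactions and Gaussian distributions, Netz \cite{Netz} constructed the free entropy $\cS_{\rm free}$ explicitly and showed that it is maximal in the stationary state and obeys $\dot\cS_{\rm free}\ge0$. He left the extension to non-linear systems open and suggested a saddle-point expansion for them. That $D(t)$ cannot increase is a general property of Markov processes \cite{Risken}. What has to be understood for non-linear systems is therefore how fast it decreases, that is, for which rates $r$ the inequality
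\begin{equation}\label{goal}
D(t)\le C_r\,{\rm e}^{-rt}D(0)
\end{equation}
holds with one constant $C_r$ for all initial distributions.

For harmonic systems the optimal rate was found by Arnold and Erb \cite{AE}. For anharmonic systems in equilibrium, with friction acting on all particles, Eq.~(\ref{goal}) follows from hypocoercivity methods that use the explicit Boltzmann distribution \cite{Villani,CGMZ,Lu1}. Off equilibrium $\rho^\circ$ is unknown. Its existence, and exponential convergence in weighted total-variation norms, were established for strongly anharmonic chains and networks in Refs.~\cite{EPR,EH,RT,Carmona,CEHR}, but such convergence does not by itself give Eq.~(\ref{goal}).

Two lines of work come closest to the present one. For chains driven at their ends, Menegaki \cite{Menegaki} and Lu \cite{Lu2} obtained entropy decay with explicit dependence on the length $N$. They require a uniformly small Hessian of the anharmonic part of the potential, at most of order $N^{-3}$ in Ref.~\cite{Lu2}. Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR}, following an $L^2$ result of Monmarch\'e \cite{Mon}, obtained entropy decay for kinetic equations with noise on every velocity and with possibly non-conservative Lipschitz forces that are contractive at large distances. Neither approach covers the Fermi-Pasta-Ulam-Tsingou (FPUT) chain with baths at its ends, and neither identifies the optimal rate.

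In this paper we drop the restrictions to weak anharmonicity, bounded Hessians and noise on all particles. We show that the supremum of the admissible rates in Eq.~(\ref{goal}) is
\begin{equation}\label{main}
\Lambda=\min(2\lambda,\alpha),
\end{equation}
where $\lambda$ is the decay rate of stationary correlations and $\alpha$ is the decay rate of the mean energy at very high energy. We also show that $\Lambda>0$ exactly when $\alpha>0$. Whether the free entropy converges exponentially is thus decided by an energy balance alone. The results hold at fixed $N$, and we do not estimate how $\Lambda$ or $C_r$ scale with $N$.

Section~\ref{model} defines the model and states the result precisely. Section~\ref{stat} treats the stationary distribution and Sect.~\ref{dyn} the approach to it. Section~\ref{appl} contains applications. A bound on the Green's function and the necessity of $\alpha>0$ are derived in the appendices.

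\section{Anharmonic many-particle model}\label{model}

\subsection{Langevin equations and assumptions}

We consider $N$ positions $x_i$ and momenta $p_i$, write $z=(x,p)$, and absorb the masses into the coordinates. The Hamiltonian and the Langevin equations are
\begin{equation}\label{Langevin}
\cH(z)=\frac{|p|^2}{2}+U(x),\qquad \dd x_i=p_i\,\dd t,\qquad
\dd p_i=-\Big(\frac{\partial U}{\partial x_i}+\gamma_ip_i\Big)\dd t+\sqrt{2\gamma_iT_i}\,\dd W_i ,
\end{equation}
with independent Wiener processes $W_i$. For $i$ in a non-empty set $B$ we have $\gamma_i>0$ and $T_i>0$, and otherwise $\gamma_i=0$. Sums that involve $\gamma_i$ or $T_i$ run over $B$, and $T_{\min}$ and $T_{\max}$ are the extreme bath temperatures. The generator is
\begin{equation}
\cL=X_0+\sum_i\gamma_iT_iX_i^2,\qquad X_i=\frac{\partial}{\partial p_i},\qquad
X_0=p\cdot\nabla_x-\nabla U\cdot\nabla_p-\sum_i\gamma_ip_iX_i .
\end{equation}
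By a commutator we mean a member of the smallest set of vector fields that contains the $X_i$, $i\in B$, and is closed under $[X_0,\cdot\,]$ and $[X_i,\cdot\,]$, $i\in B$. Two assumptions are made throughout.

\begin{itemize}
\item[(A1)] $U\ge1$ is smooth, $U\to\infty$ as $|x|\to\infty$, and ${\rm e}^{-\beta U}$ is integrable for some $\beta>0$. Each derivative of $U$ is bounded by a constant times a power of $U$, and $\|\nabla^2U\|/U\to0$ as $|x|\to\infty$.
\item[(A2)] There are finitely many commutators $Y_j$ and constants $c,m>0$ such that $\sum_j(\xi\cdot Y_j(z))^2\ge c\,\cH(z)^{-m}|\xi|^2$ for all $z$ and $\xi$.
\end{itemize}

Assumption (A2) is a quantitative form of H\"ormander's condition \cite{Hor} that the commutators span phase space at every point. It holds automatically if all particles are coupled to baths, because $[X_i,X_0]=\partial/\partial x_i-\gamma_iX_i$. For a polynomial $U\ge c|x|^2$ it is equivalent to H\"ormander's condition. Indeed, by Hilbert's basis theorem finitely many commutators then span at all points. The determinant of $\sum_jY_jY_j^T$ is a positive polynomial and hence exceeds a constant times a negative power of $1+|z|$ \cite{HorBook}, while the eigenvalues grow at most polynomially.

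We write $\Ex_z$ for the noise average with initial state $z$ and $\cH(t)$ for $\cH(z(t))$. Stationary averages are denoted by $\av{\cdot}$, and $\|u\|_q^q=\av{|u|^q}$. Positive constants $C$ and $c$ depend on the model and may change from line to line. Further dependences are shown as subscripts.

With $g=\sum_i\gamma_iT_i$, direct differentiation gives the energy balance
\begin{equation}\label{balance}
\cL\cH=g-\sum_i\gamma_ip_i^2
\end{equation}
and $\cL{\rm e}^{\theta\cH}\le\theta g\,{\rm e}^{\theta\cH}$ for $0<\theta\le1/T_{\max}$. Solutions therefore exist for all times, ${\rm e}^{\theta\cH(t)-\theta gt}$ is a supermartingale, and
\begin{equation}\label{expmom}
\Ex_z{\rm e}^{\theta\cH(t)}\le{\rm e}^{\theta gt+\theta\cH(z)} .
\end{equation}
By H\"ormander's theorem the transition from $z$ to $z'$ has a smooth density, the Green's function $G_t(z,z')$. In Appendix~\ref{AppA} we show that
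\begin{equation}\label{Green}
G_t(z,z')\le C_{t,\epsilon}\,{\rm e}^{\epsilon\cH(z)}\qquad\text{for all }t\ge1,\ \epsilon>0 .
\end{equation}

As in Ref.~\cite{CEHR}, it is useful to compare with an equilibrium \emph{reference dynamics}, in which $\gamma_i$ is replaced by $\beta\gamma_iT_i$ and $T_i$ by $1/\beta$. It has the stationary density $\rho^\bullet\propto{\rm e}^{-\beta\cH}$ and the same noise amplitudes and the same $g$ as the original dynamics. Neither dynamics explodes, so by Girsanov's theorem their path measures on finite time intervals are equivalent. The two drifts differ by multiples of $p_iX_i$, and $[p_iX_i,Y]=p_i[X_i,Y]-(Yp_i)X_i$. By induction, each original commutator is a finite combination of reference commutators, with coefficients that are polynomials in $p$ and in derivatives of $U$. Hence (A2) and Eq.~(\ref{Green}) also hold for the reference dynamics.

\subsection{Three relaxation rates}

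The largest fraction of a very high energy that survives on average until time $t$ is
\begin{equation}\label{kappa}
\kappa(t)=\limsup_{\cH(z)\to\infty}\frac{\Ex_z\cH(t)}{\cH(z)} .
\end{equation}
Equation~(\ref{balance}) gives ${\rm e}^{-2t\max_i\gamma_i}\le\kappa(t)\le1$. If a stationary distribution exists, we also define
\begin{equation}
\eta(t)=\sup_{0<D(0)<\infty}\frac{D(t)}{D(0)},\qquad
\chi(t)=\sup_{f_1,f_2}\av{f_1(z(0))f_2(z(t))} ,
\end{equation}
where the first supremum runs over initial distributions and the second over observables with stationary mean zero and variance one.

All three functions are at most one and are submultiplicative by the Markov property. For $\kappa$ one uses that $\Ex_z\cH(t)\le[\kappa(t)+\epsilon]\cH(z)+C_{t,\epsilon}$ for all $z$. The limits
\begin{equation}
\alpha=-\lim_{t\to\infty}\frac{\ln\kappa(t)}{t},\qquad
\Lambda=-\lim_{t\to\infty}\frac{\ln\eta(t)}{t},\qquad
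\lambda=-\lim_{t\to\infty}\frac{\ln\chi(t)}{t}
\end{equation}
therefore exist, and each is positive as soon as the corresponding function drops below one at some time. Equation~(\ref{goal}) holds for every $r<\Lambda$ and for no $r>\Lambda$.

\medskip
\noindent\textbf{Main result.} \emph{Assume (A1) and (A2).}

\emph{(i) If $\alpha>0$, there is a unique stationary distribution, $\lambda$ and $\Lambda$ are positive, and for some $m\ge0$}
\begin{equation}\label{lower}
\rho^\circ(z)\ge c\,\cH(z)^{-m}\,{\rm e}^{-\cH(z)/T_{\min}} .
\end{equation}

\emph{(ii) Whenever a stationary distribution exists, $\Lambda=\min(2\lambda,\alpha)$. In particular, if $\alpha=0$, then $\eta(t)=1$ for all $t$.}

\section{Stationary distribution}\label{stat}

\subsection{Existence and uniqueness}\label{exist}

We use Theorem 3.1 of Ref.~\cite{CEHR}, which under (A1) and H\"ormander's condition states the following. Equation~(\ref{Langevin}) has at most one stationary distribution, and its density is smooth. Suppose in addition that for some $t_0>0$ and $0<\theta<1/T_{\max}$ the ratio $\Ex_z{\rm e}^{\theta\cH(t_0)}/{\rm e}^{\theta\cH(z)}$ is bounded by a constant smaller than one outside a compact set. Then the stationary distribution exists and, for some $\omega>0$,
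\begin{equation}\label{TV}
\av{{\rm e}^{\theta\cH}}<\infty,\qquad \int\dd z'\,|G_t(z,z')-\rho^\circ(z')|\le C{\rm e}^{\theta\cH(z)-\omega t}.
\end{equation}

The additional condition follows from $\alpha>0$. We can choose $t_0$ and $R_0$ such that
\begin{equation}\label{drift}
\Ex_z\cH(t_0)\le\cH(z)/8\qquad\text{for }\cH(z)>R_0 .
\end{equation}
For such $z$ the event $\cH(t_0)>\cH(z)/2$ has probability at most $1/4$. For $2\theta\le1/T_{\max}$, the Cauchy-Schwarz inequality and Eq.~(\ref{expmom}) bound the ratio by ${\rm e}^{-\theta\cH(z)/2}+{\rm e}^{\theta gt_0}/2$. If $\theta$ is small, this is below $3/4$ outside a compact set.

\subsection{Positivity and lower bound from time reversal}\label{reversal}

The first two steps only require that a stationary distribution exists. The heat $Q_i$ delivered to bath $i$ along a trajectory and the entropy $\Sigma$ gained by the baths are given by
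\begin{equation}\label{heat}
\dd Q_i=\gamma_i(p_i^2-T_i)\,\dd t-\sqrt{2\gamma_iT_i}\,p_i\,\dd W_i,\qquad \Sigma=\sum_iQ_i/T_i,
\end{equation}
with $Q_i(0)=0$, so that $\sum_iQ_i(t)=\cH(0)-\cH(t)$. Let $\bar z=(x,-p)$ and $f(z)=\rho^\circ(\bar z)$. The stationary Fokker-Planck equation and It\^o's formula give
\begin{equation}
\cL f=-\sum_i\gamma_i(f+2p_iX_if),\qquad
\dd{\rm e}^{-\Sigma}={\rm e}^{-\Sigma}\sum_i\Big(\gamma_i\,\dd t+\sqrt{2\gamma_i/T_i}\,p_i\,\dd W_i\Big).
\end{equation}
In the product $f(z(t))\,{\rm e}^{-\Sigma(t)}$ the cross variation contributes $2{\rm e}^{-\Sigma}\sum_i\gamma_ip_iX_if$, and all drift terms cancel. This is the time-reversal symmetry behind the fluctuation theorem \cite{RT2,MNV}. A non-negative local martingale is a supermartingale, so for every finite stopping time $\tau$
\begin{equation}\label{super}
\rho^\circ(\bar z)\ge\Ex_z\big[\rho^\circ(\bar z(\tau))\,{\rm e}^{-\Sigma(\tau)}\big].
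\end{equation}

We next show that $\rho^\circ>0$ everywhere. Let $O=\{\rho^\circ>0\}$. By stationarity, for each $t$ and almost every initial state in $O$ we have $z(t)\in O$ with probability one. By equivalence of the path measures the same holds for the reference dynamics. That dynamics thus maps $1_O\rho^\bullet$ to a density of equal mass that vanishes outside $O$ and is at most $\rho^\bullet$, and so leaves it invariant. Since its stationary distribution is unique, $O$ has full Lebesgue measure. As $z(1)$ has a density, Eq.~(\ref{super}) with $\tau=1$ gives positivity at every point.

Now let $\alpha>0$, and let $\tau\ge0$ be the first multiple of $t_0$ at which $\cH\le R_0$. By Eq.~(\ref{drift}), the sequence $8^n\cH(nt_0)$ stopped at $\tau$ is a supermartingale. Since $\cH\ge1$, we obtain $\Ex_z8^{\tau/t_0}\le\cH(z)$, and by Jensen's inequality $\Ex_z\tau\le t_0\ln\cH(z)$.

Equation~(\ref{balance}) gives $\Ex_z\int_0^\tau\sum_i\gamma_ip_i^2\,\dd t\le\cH(z)+g\,\Ex_z\tau<\infty$. The stochastic integrals in Eq.~(\ref{heat}) therefore have mean zero at time $\tau$, and $\Ex_zQ_i(\tau)\ge-\gamma_iT_i\Ex_z\tau$. Together with $\sum_iQ_i(\tau)\le\cH(z)$ this yields
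\begin{equation}
\Ex_z\Sigma(\tau)=\sum_i\frac{\Ex_zQ_i(\tau)}{T_{\min}}-\sum_i\Big(\frac1{T_{\min}}-\frac1{T_i}\Big)\Ex_zQ_i(\tau)
\le\frac{\cH(z)}{T_{\min}}+m\ln\cH(z),
\end{equation}
where $m=t_0\sum_i\gamma_i(T_i/T_{\min}-1)$. On the compact set $\{\cH\le R_0\}$ we have $\rho^\circ\ge c$. Equation~(\ref{super}) and Jensen's inequality give $\rho^\circ(\bar z)\ge c\exp[-\Ex_z\Sigma(\tau)]$, which is Eq.~(\ref{lower}). For equal temperatures $m=0$, and the bound has the exact Boltzmann form.

For $\alpha>0$ we have thus found $\theta,b>0$ with
\begin{equation}\label{static}
\av{{\rm e}^{\theta\cH}}<\infty,\qquad\rho^\circ\ge c\,{\rm e}^{-b\cH}.
\end{equation}
Appendix~\ref{AppB} shows that these two bounds also follow from $\Lambda>0$.

\section{Approach of the free entropy to its maximum}\label{dyn}

The relative deviation $u_t=\rho(\cdot,t)/\rho^\circ-1$ evolves as $u_t=\cP_tu_0$, where
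\begin{equation}
\cP_tu(z')=\int\dd z\,\rho^\circ(z)u(z)K_t(z,z'),\qquad K_t(z,z')=\frac{G_t(z,z')}{\rho^\circ(z')} .
\end{equation}
The kernel $K_t$ has stationary average one in each argument, so $\cP_t$ increases none of the norms $\|\cdot\|_q$. Its norm on square-integrable functions with mean zero is $\chi(t)$. Whenever Eq.~(\ref{static}) holds, Eq.~(\ref{Green}) gives
\begin{equation}\label{Kbound}
K_t(z,z')\le C_{t,\epsilon}\,{\rm e}^{\epsilon\cH(z)+b\cH(z')},\qquad t\ge1 .
\end{equation}

\subsection{Upper bounds on the rate}\label{upper}

The first bound is classical \cite{AG}. For $u_0=\epsilon u$, with $u$ bounded and of mean zero, we have $D(t)=\epsilon^2\|\cP_tu\|_2^2/2+O(\epsilon^3)$. Hence $\eta(t)\ge\chi(t)^2$ and $\Lambda\le2\lambda$.

For the second bound, $\Lambda\le\alpha$, we may suppose that $\Lambda>0$, so that Eq.~(\ref{static}) is available. We start from the distribution $G_1(z,\cdot)$. Equations~(\ref{Kbound}) and (\ref{balance}) give $D(0)=\Ex_z\ln K_1(z,z(1))\le C\cH(z)$. The Gibbs variational inequality then gives
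\begin{equation}
\theta\,\Ex_z\cH(t+1)-\ln\av{{\rm e}^{\theta\cH}}\le D(t)\le C\eta(t)\cH(z).
\end{equation}
Dividing by $\cH(z)\to\infty$, we find $\kappa(t+1)\le C\eta(t)/\theta$. Altogether,
\begin{equation}\label{up}
\Lambda\le\min(2\lambda,\alpha).
\end{equation}
This settles the case $\alpha=0$. In the rest of this section $\alpha>0$.

\subsection{Relaxation from low energies}

We first show that for every $R$
\begin{equation}\label{Harnack}
K_t(z,\cdot)\le C_R\qquad\text{for }\cH(z)\le R,\ t\ge1,
\end{equation}
by a standard argument from the potential theory of hypoelliptic operators \cite{Bony}. Let $\Omega=(1/2,2)\times\{\cH<R+1\}$. The integrable weak solutions of $\partial_tv=\cL v$ on $\Omega$ form a closed subspace of $L^1(\Omega)$, and they are smooth by H\"ormander's theorem. By the closed graph theorem, the inclusion of this subspace into the continuous functions on $\Omega$, with the topology of locally uniform convergence, is continuous. Thus $|v(1,z)|\le C_R\int_\Omega|v|$ for $\cH(z)\le R$.

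We apply this to $v(t,z)=\Ex_zf(z(t))$, with $f\ge0$ smooth and of compact support. Since $\rho^\circ$ is bounded below on $\{\cH\le R+1\}$ and $\av{v(t,\cdot)}=\av f$, we obtain $\Ex_zf(z(1))\le C_R\av f$. This is Eq.~(\ref{Harnack}) at $t=1$, and later times follow from $K_t(z,\cdot)=\cP_{t-1}K_1(z,\cdot)$.

For $\cH(z)\le R$, the quantity $\|K_t(z,\cdot)-1\|_2^2$ is now at most $C_R\,\chi(t-1)^2$. It is also at most $C_R\|K_t(z,\cdot)-1\|_1$, which decays according to Eq.~(\ref{TV}). Therefore
\begin{equation}\label{local}
\|K_t(z,\cdot)-1\|_2^2\le C_{R,r}\,{\rm e}^{-rt}\qquad\text{for }\cH(z)\le R,\ t\ge1,\ r<\max(2\lambda,\omega).
\end{equation}

\subsection{Relaxation from high energies}\label{high}

In order to split distributions into parts, we replace $D$ by
\begin{equation}
J(u)=\av{\Psi(u)},\qquad\Psi(u)=|u|\ln(1+|u|).
\end{equation}
We have $D(t)=\av{(1+u_t)\ln(1+u_t)-u_t}$. The ratio of $(1+u)\ln(1+u)-u$ to $\Psi(u)$ is continuous and positive on $[-1,\infty)$, with limits $1/2$ at zero and $1$ at infinity. Hence
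\begin{equation}\label{equiv}
cJ(u_t)\le D(t)\le CJ(u_t).
\end{equation}
The function $\Psi$ is even and convex. It satisfies $\min(|u|,u^2)/2\le\Psi(u)\le u^2$, $\Psi(nu)\le n^2\Psi(u)$ for $n\ge1$, and $\Psi(u)\ge u^2/2$ for $|u|\le2$. By convexity,
\begin{equation}\label{Jprop}
J\Big(\sum_{j=1}^nv_j\Big)\le n\sum_{j=1}^nJ(v_j),\qquad\quad\|u\|_1^2\le2J(u)\quad\text{if }\|u\|_1\le2 .
\end{equation}
We fix $a=\theta/3$ and write $u=u_<+u_>$, where $u_<$ is the restriction of $u$ to the set on which $|u|\le{\rm e}^{a\cH}$. On this set $u^2{\rm e}^{-a\cH}\le\min(|u|,u^2)$, and on its complement $\ln(1+|u|)\ge a\cH$. Thus
\begin{equation}\label{split}
\av{u_<^2{\rm e}^{-a\cH}}\le2J(u),\qquad\av{|u_>|\cH}\le J(u)/a .
\end{equation}

The central estimate of this paper is the following. \emph{For each $0<r<\alpha$ there are $t_*\ge1$ and $R$ such that the operator $\cT u=\cP_{t_*}(1_{\cH>R}\,u)$ obeys}
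\begin{equation}\label{key}
J(\cT u)\le{\rm e}^{-rt_*}J(u)\qquad\text{whenever }\|u\|_1\le2 .
\end{equation}

Since $|\cT u|\le\cT|u|$, it suffices to treat $u\ge0$ supported in $\{\cH>R\}$. We fix $t\ge1$, abbreviate $\kappa=\kappa(t)>0$, and take $R$ so large that $\Ex_z\cH(t)\le2\kappa\cH(z)$ for $\cH(z)>R$. With $\delta=a/(2b)$ we write $K_t=K'+K''$, where $K'$ contains the transitions with $\cH(z')>\delta\cH(z)$. For the corresponding operators,
\begin{equation}
\cP_tu=\cP'u_<+\cP''u_<+\cP_tu_> .
\end{equation}

The first term is small because few trajectories keep a fraction $\delta$ of their energy. By Markov's inequality their probability is at most $2\kappa/\delta$. The average of $K'$ over $z$ is at most one and $\Psi(0)=0$, so Jensen's inequality gives $\Psi(\cP'u_<)\le\cP'\Psi(u_<)$. Averaging over $z'$, we find
\begin{equation}\label{t1}
J(\cP'u_<)\le\frac{2\kappa}{\delta}J(u).
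\end{equation}

The second term is small because the remaining trajectories end where $\rho^\circ$ is comparatively large. Equation~(\ref{Kbound}) with $\epsilon=a/2$ gives $K''\le C_t{\rm e}^{a\cH(z)}$, and hence $\cP''u_<\le C_t\av{u_<{\rm e}^{a\cH}}$ everywhere. From $\Psi(u)\le u^2$, the Cauchy-Schwarz inequality and Eq.~(\ref{split}),
\begin{equation}\label{t2}
J(\cP''u_<)\le C_t\av{u_<^2{\rm e}^{-a\cH}}\av{1_{\cH>R}\,{\rm e}^{3a\cH}}\le C_t\av{1_{\cH>R}\,{\rm e}^{\theta\cH}}J(u).
\end{equation}

The third term is small because the noise spreads out the strongly concentrated part $u_>$. Let $M=\av{u_>}\le2$. If $M>0$, then $\cP_tu_>$ is the average of $MK_t(z,\cdot)$ over $z$ with the probability density $u_>\rho^\circ/M$. By convexity,
\begin{equation}
J(\cP_tu_>)\le\int\dd z\,\rho^\circ(z)u_>(z)\,\Ex_z\ln[1+2K_t(z,z(t))].
\end{equation}
By Eq.~(\ref{Kbound}) with $\epsilon=\kappa$, the expectation is at most $C_t+\kappa\cH(z)+b\,\Ex_z\cH(t)$. With Eq.~(\ref{split}) and $\cH(z)>R$ we obtain
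\begin{equation}\label{t3}
J(\cP_tu_>)\le\Big[\frac{C_t}{R}+(1+2b)\kappa\Big]\frac{J(u)}{a}.
\end{equation}

Adding Eqs.~(\ref{t1}), (\ref{t2}) and (\ref{t3}) by means of Eq.~(\ref{Jprop}) gives
\begin{equation}
J(\cP_tu)\le\Big[\frac{3(1+6b)}{a}\,\kappa(t)+\frac{C_t}{R}+C_t\av{1_{\cH>R}\,{\rm e}^{\theta\cH}}\Big]J(u).
\end{equation}
The coefficient of $\kappa(t)$ does not depend on $t$. Since $r<\alpha$, we can first choose $t=t_*$ so that the first term in the bracket is at most ${\rm e}^{-rt_*}/2$. We then choose $R$ so that the other two together obey the same bound. This proves Eq.~(\ref{key}).

\subsection{Combination of the two energy ranges}

Let $0<r<\min[\alpha,\max(2\lambda,\omega)]$ and take $t_*$ and $R$ from Eq.~(\ref{key}). Every initial distribution has $\|u_0\|_1\le2$, and $\cT$ does not increase this norm. Iteration of Eq.~(\ref{key}) and use of Eq.~(\ref{Jprop}) give
\begin{equation}\label{iter}
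\|\cT^ju_0\|_1^2\le2J(\cT^ju_0)\le2{\rm e}^{-rjt_*}J(u_0).
\end{equation}
Let $v_j=1_{\cH\le R}\,\cT^ju_0$ be the part that is first found at low energy at time $jt_*$. Induction on $n$ gives $u_{nt_*}=\cT^nu_0+\sum_{j<n}\cP_{(n-j)t_*}v_j$. The left side has mean zero, so we may subtract the mean of each term and obtain
\begin{equation}
u_{nt_*}=\cT^nu_0+\Delta_n,\qquad
\Delta_n=-\av{\cT^nu_0}+\sum_{j=0}^{n-1}\int\dd z\,\rho^\circ(z)v_j(z)\big[K_{(n-j)t_*}(z,\cdot)-1\big].
\end{equation}
By Eqs.~(\ref{local}) and (\ref{iter}), each of the $n+1$ terms of $\Delta_n$ has norm $\|\cdot\|_2$ at most $C_r{\rm e}^{-rnt_*/2}J(u_0)^{1/2}$. Consequently
\begin{equation}
J(u_{nt_*})\le2J(\cT^nu_0)+2\|\Delta_n\|_2^2\le C_r(n+1)^2{\rm e}^{-rnt_*}J(u_0).
\end{equation}
By Eq.~(\ref{equiv}) this implies $\Lambda\ge r$, and therefore
\begin{equation}
\Lambda\ge\min[\alpha,\max(2\lambda,\omega)]>0 .
\end{equation}
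Comparison with Eq.~(\ref{up}) gives both $\lambda>0$ and $\Lambda=\min(2\lambda,\alpha)$. This completes the derivation of the main result.

\subsection{Total entropy including the reservoirs}

Reference~\cite{Netz} proposed that the total entropy $\cS_{\rm tot}=\cS+\cS_{\rm res}$ of system and reservoirs equals $\cS_{\rm free}+t\dot\cS^\circ_{\rm res}$ up to a constant. It also noted that the reservoir entropy calculated from the heat fluxes does not reproduce this relation. Our bounds show that the relation holds asymptotically.

Let $w=-\ln\rho^\circ$ and $\sigma=\sum_i\gamma_i(p_i^2/T_i-1)$. The Shannon entropy is $\cS(t)=-D(t)+\av w+\av{wu_t}$, and Eq.~(\ref{heat}) gives $\dot\cS_{\rm res}(t)=\dot\cS^\circ_{\rm res}+\av{\sigma u_t}$. Stationarity and Eqs.~(\ref{Green}) and (\ref{static}) show that $\rho^\circ$ is bounded, so that $|w|+|\sigma|\le C\cH$. Equation~(\ref{split}) gives $\av{|u|\cH}\le C[J(u)^{1/2}+J(u)]$. For $D(0)<\infty$ we conclude that
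\begin{equation}
\cS_{\rm tot}(t)=\cS_{\rm free}(t)+t\dot\cS^\circ_{\rm res}+{\rm const}+\av{wu_t}-\int_t^\infty\dd s\,\av{\sigma u_s},
\end{equation}
where the last two terms are $O({\rm e}^{-rt/2})$ for every $r<\Lambda$.

\section{Applications}\label{appl}

\subsection{Every particle coupled to its own heat bath}\label{all}

This is the arrangement of Ref.~\cite{Netz}. We allow any potential that satisfies (A1) and
\begin{equation}\label{confine}
|x|^2\le CU,\qquad x\cdot\nabla U\ge cU-C ,
\end{equation}
which includes multi-well potentials of arbitrary polynomial growth. We show that $\alpha>0$.

Suppose that $\alpha=0$. Then $\kappa(2)=1$, and by Eq.~(\ref{balance}) there is a sequence of initial states with energies $E\to\infty$ for which
\begin{equation}\label{nodiss}
\Ex_z\int_0^2\dd t\sum_{i\in B}p_i^2=o(E),\qquad\sup_{t\le2}\Ex_z|\cH(t)-E|=o(E).
\end{equation}
The second relation follows from the first by Eq.~(\ref{heat}). Since $B$ contains all particles,
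\begin{equation}\label{nokin}
\Ex_z\int_0^1\dd t\,|p|^2=o(E).
\end{equation}
We average the virial identity
\begin{equation}\label{virial}
\cL(x\cdot p)=|p|^2-x\cdot\nabla U-\sum_i\gamma_ix_ip_i ,
\end{equation}
multiply by $t(1-t)$ and integrate by parts over $[0,1]$. All terms containing $p$ are $o(E)$ by Eqs.~(\ref{confine}) and (\ref{nokin}) and the Cauchy-Schwarz inequality. The same then holds for the term with $x\cdot\nabla U$, and so $\int_0^1\dd t\,t(1-t)\Ex_z\cH(t)=o(E)$. This contradicts Eq.~(\ref{nodiss}). The free entropy thus converges exponentially for all bath temperatures.

The rate $\alpha$ can be calculated if all $\gamma_i$ equal $\gamma$ and $U$ is a polynomial of degree $\ell>2$ whose leading part is positive for $x\ne0$. Then $x\cdot p=o(\cH)$ and $x\cdot\nabla U=\ell U+o(\cH)$. For $F=\cH+2\gamma\,x\cdot p/(\ell+2)$, Eqs.~(\ref{balance}) and (\ref{virial}) give $\cL F=-2\gamma\ell F/(\ell+2)+o(\cH)$. Integration yields $\kappa(t)=\exp[-2\gamma\ell t/(\ell+2)]$, so that
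\begin{equation}\label{homog}
\Lambda=\min\Big(2\lambda,\frac{2\gamma\ell}{\ell+2}\Big).
\end{equation}
The second entry depends neither on $N$ nor on the temperatures.

\subsection{Chains and networks driven at the boundary}\label{net}

We now take
\begin{equation}\label{network}
U(x)=\sum_{i=1}^NU_i(x_i)+\sum_{(ij)}V_{ij}(x_i-x_j),
\end{equation}
where $(ij)$ runs over the bonds of a connected graph. The $U_i$ and $V_{ij}$ are polynomials of even degrees $k\ge2$ and $\ell\ge2$, respectively, with positive leading coefficients and arbitrary lower coefficients. A constant is added so that $U\ge1$. Then (A1) and Eq.~(\ref{confine}) hold.

We assume that $B$ controls the graph in the sense of Ref.~\cite{CEHR}: starting from $B$, one reaches all particles by repeatedly adding a particle that is the only missing neighbor of one already reached. A chain with a bath at one or both ends is an example. H\"ormander's condition for such networks is proved in Ref.~\cite{CEHR}, and (A2) follows.

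\emph{For $\ell\ge k$ we have $\alpha>0$ and hence $\Lambda>0$.} This covers the pinned FPUT chain, $\ell=4$, for any length, any strength of the cubic and quartic terms and any temperatures. By Sect.~\ref{all} it suffices to deduce Eq.~(\ref{nokin}) from Eq.~(\ref{nodiss}). We use the high-energy scaling of Refs.~\cite{RT,CEHR}, in a simple form since only the mean energy is needed.

Let $\tau_E=E^{1/\ell-1/2}\le1$. We claim that for each $\epsilon>0$ and all large $E$
\begin{equation}\label{window}
\frac1{\tau_E}\,\Ex_z\int_0^{\tau_E}\dd t\sum_{i\in B}p_i^2\ge c_\epsilon E\qquad\text{if }\cH(z)\le2E,\ |p|^2\ge\epsilon E .
\end{equation}
Otherwise there is a sequence of such states with $E\to\infty$ along which the left side is $o(E)$. We measure time in units of $\tau_E$ and use the variables $\tilde p=E^{-1/2}p$, $\tilde x=E^{-1/k}x$ and $\tilde r_{ij}=E^{-1/\ell}(x_i-x_j)$. Their initial values are bounded and converge along a subsequence.

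In these variables the noise amplitude tends to zero, and the drift is a polynomial whose coefficients converge because $\ell\ge k\ge2$. On a short time interval the trajectories therefore converge in probability to a solution of the limiting deterministic equations. In these equations $\dot{\tilde r}_{ij}=\tilde p_i-\tilde p_j$, the spring forces are non-zero multiples of $\tilde r_{ij}^{\,\ell-1}$, the pinning force depends only on $\tilde x_i$, and $\dot{\tilde x}_i$ is $\tilde p_i$ or zero. By Fatou's lemma the limiting solution has $\tilde p_i\equiv0$ for $i\in B$.

If a particle $i$ and all its neighbors except possibly $j$ are at rest, the force balance on $i$ makes $\tilde r_{ij}^{\,\ell-1}$ constant, so $j$ is at rest too. Since $B$ controls the graph, $\tilde p\equiv0$. This contradicts $|\tilde p(0)|^2\ge\epsilon$ and proves Eq.~(\ref{window}).

We return to the sequence in Eq.~(\ref{nodiss}), apply Eq.~(\ref{window}) at each time $t\in[0,1]$ by the Markov property, and integrate over $t$. It follows that the time-averaged probability of the event $|p(t)|^2\ge\epsilon E$, $\cH(t)\le2E$ tends to zero. The event $\cH(t)>2E$ contributes $o(E)$ to $\Ex_z|p(t)|^2$ by Eq.~(\ref{nodiss}). The left side of Eq.~(\ref{nokin}) is thus at most $\epsilon E+o(E)$ for every $\epsilon$, as required.

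\emph{For $\ell=2<k$, with at least one particle outside $B$, we have $\alpha=0$.} This is the case of the $\phi^4$ chain, in which energy is trapped in breathers \cite{HM}. Let $\cH_B=\sum_{i\in B}[p_i^2/2+U_i(x_i)]$. The spring force $F_i$ on particle $i$ obeys $F_i^2\le C\cH^{2/k}$, so that
\begin{equation}
\cL\cH_B=g+\sum_{i\in B}(p_iF_i-\gamma_ip_i^2)\le C\cH^{2/k}-\frac12\sum_i\gamma_ip_i^2 .
\end{equation}
We start at $x=0$ with kinetic energy $E$ in a particle outside $B$ and all other particles at rest. Since $\cH_B$ is bounded below, the mean energy dissipated up to time $t$ is at most $C_tE^{2/k}$, and $\kappa(t)=1$. Whenever such a system has a stationary distribution, Eq.~(\ref{goal}) therefore fails for every $r>0$. This includes equilibrium.

\subsection{Comparison with the harmonic approximation}

For harmonic systems with drift $-Az$, both $\kappa(t)$ and $\chi(t)^2$ are squared matrix norms of ${\rm e}^{-tA}$. For $\chi$ this holds because the maximal correlation of Gaussian vectors is attained by linear functions. Both entries of Eq.~(\ref{main}) then equal twice the smallest real part of an eigenvalue of $A$. We recover the rate of Ref.~\cite{AE} and its independence of the bath temperatures noted in Ref.~\cite{Netz}.

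For anharmonic systems either entry can be the smaller one, already for $N=1$. In a quartic double well $\alpha=4\gamma/3$ at all temperatures, whereas $\lambda$ is set by barrier crossing and vanishes as $T\to0$ \cite{HN}. At low temperature, therefore, $\Lambda=2\lambda<\alpha$.

For the opposite case take $\gamma=2$, $T=1$ and $U=1+hx^2/2+\ln\cosh x$ with $0<h<1$. The force differs from $-hx$ by a bounded term, which does not affect $\kappa$, so $\alpha=2(1-\sqrt{1-h})$. The density proportional to ${\rm e}^{-U}$ is log-concave, with variance bounded uniformly in $h$, and so satisfies a Poincar\'e inequality with a constant independent of $h$ \cite{Bobkov}. For such convex potentials, Theorem 1 of Ref.~\cite{CLW} bounds $\lambda$ from below by a positive function of this constant and $\gamma$ alone. For all small $h$ we thus have exactly
\begin{equation}
\Lambda=2\big(1-\sqrt{1-h}\big)<2\lambda .
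\end{equation}
An expansion around the potential minimum would instead predict $\Lambda=2$.

\section{Conclusions}

The convergence of the free entropy is limited by two processes, the decay of stationary correlations and the removal of large amounts of energy. The slower of the two determines the optimal rate exactly. The two rates coincide for harmonic systems, which is why the distinction does not appear there. The rate $\Lambda$ refers to the worst initial distribution. For an initial distribution of bounded energy, Eq.~(\ref{local}) shows that $D(t)$ decays at any rate below $2\lambda$.

Whether $\Lambda$ is positive depends only on the mean energy loss at high energy. This made it possible to treat strongly anharmonic networks far from equilibrium without knowing their stationary distribution.

Several questions remain open. The rate $\lambda$ is in general not available in closed form, and the prefactor in Eq.~(\ref{goal}) comes in part from non-constructive arguments. For the dependence on $N$, the estimates of Refs.~\cite{Menegaki,Lu2} for weak anharmonicity are therefore not superseded. Non-conservative forces and singular potentials are not covered.

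\appendix

\section{Upper bound on the Green's function}\label{AppA}

We follow the probabilistic proof of H\"ormander's theorem \cite{Norris,Nualart,Hairer} and keep track of the initial state. A random variable $F$ that depends on $z$ is called \emph{tame} if $\Ex_z|F|^n\le C_{n,\epsilon}{\rm e}^{\epsilon\cH(z)}$ for all $n$ and all $\epsilon>0$. Sums and products of tame variables are tame.

The supermartingale behind Eq.~(\ref{expmom}) shows that $\sup_{t\le1}\cH(t)$ exceeds $\cH(z)+g+s$ with probability at most ${\rm e}^{-s/T_{\max}}$, so this supremum is tame. By (A1), so are the suprema along the trajectory of every commutator and of every derivative of $X_0$.

Let $M_t=\partial z(t)/\partial z(0)$. By (A1), $\|\nabla X_0\|\le\delta\cH+C_\delta$ for every $\delta>0$. Gronwall's and Jensen's inequalities and Eq.~(\ref{expmom}) give, for $n\delta\le1/T_{\max}$,
\begin{equation}
\Ex_z\sup_{t\le1}\|M_t^{\pm1}\|^n\le C_{n,\delta}\int_0^1\dd t\,\Ex_z{\rm e}^{n\delta\cH(t)}\le C_{n,\delta}\,{\rm e}^{n\delta\cH(z)} .
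\end{equation}
Since $\delta$ is arbitrary, these suprema are tame.

The noise is additive, so $z(1)$ is a smooth function of the noise path. Its first Malliavin derivative is $\sqrt{2\gamma_iT_i}\,M_1M_t^{-1}X_i$. By variation of constants, the higher ones are iterated time integrals of products of $M$, $M^{-1}$ and derivatives of $X_0$. All of them are tame. For a unit vector $\xi$ and a vector field $Y$ let $Z_Y(t)=\xi\cdot M_t^{-1}Y(z(t))$. The Malliavin matrix is $M_1{\cal C}M_1^T$, where
\begin{equation}
\xi\cdot{\cal C}\xi=\sum_i2\gamma_iT_i\int_0^1\dd t\,Z_{X_i}^2 .
\end{equation}
The integration-by-parts formula bounds the supremum of a density by a product of fixed powers of moments of the Malliavin derivatives and of the inverse determinant of the Malliavin matrix (Propositions 2.1.4 and 2.1.5 of Ref.~\cite{Nualart}). Equation~(\ref{Green}) at $t=1$ thus follows once $\|{\cal C}^{-1}\|$ is shown to be tame. Later times follow from the Chapman-Kolmogorov equation and Eq.~(\ref{expmom}).

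We use Norris's lemma (Lemma 2.3.2 of Ref.~\cite{Nualart}). Let $\dd Z=a_1\dd t+b_1\cdot\dd W$ and $\dd a_1=a_2\dd t+b_2\cdot\dd W$ on $[0,1]$, with adapted coefficients. There is a universal exponent $q$ such that for all $n\ge2$ and $0<y<1$
\begin{equation}\label{Norris}
{\rm Prob}\Big[\int_0^1Z^2\dd t<y^q,\ \int_0^1(a_1^2+|b_1|^2)\dd t\ge y\Big]
\le C_ny^n\Big[1+\Ex\sup_{t\le1}(|a_1|+|b_1|+|a_2|+|b_2|)^n\Big].
\end{equation}
A family of events is called \emph{negligible} if its probability is at most $C_{n,\epsilon}y^n{\rm e}^{\epsilon\cH(z)}$ for all $n$ and $\epsilon$, uniformly in $\xi$. Finite unions of negligible events are negligible, and so is the event that a tame variable exceeds a fixed negative power of $y$. It\^o's formula gives
\begin{equation}
\dd Z_Y=Z_{Y'}\dd t+\sum_i\sqrt{2\gamma_iT_i}\,Z_{[X_i,Y]}\dd W_i,\qquad
Y'=[X_0,Y]+\sum_i\gamma_iT_i[X_i,[X_i,Y]],
\end{equation}
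and the same formula applies to $Z_{Y'}$. For a commutator $Y$, all coefficients in Eq.~(\ref{Norris}) therefore have tame suprema.

We claim that for every commutator $Y$ there is $\nu>0$ such that, outside a negligible event, $\xi\cdot{\cal C}\xi\le y$ implies $\int_0^1Z_Y^2\dd t\le Cy^\nu$. This is clear for $Y=X_i$. If it holds for $Y$, Eq.~(\ref{Norris}) gives it for $[X_i,Y]$ and $Y'$. A second application gives it for $[X_i,[X_i,Y]]$, and subtraction gives it for $[X_0,Y]$. The claim follows by induction.

On the other hand, (A2) gives
\begin{equation}
\sum_j\int_0^1\dd t\,Z_{Y_j}^2\ge c\Big[\sup_{t\le1}\cH(t)^m\|M_t\|^2\Big]^{-1},
\end{equation}
and the bracket is tame. Hence the event $\xi\cdot{\cal C}\xi\le y$ is itself negligible.

Finally, suppose that $\|{\cal C}\|\le1/y$ and that the smallest eigenvalue of ${\cal C}$ is at most $y/3$. Then $\xi\cdot{\cal C}\xi\le y$ for some $\xi$ in a fixed net of mesh $y^2/3$ on the unit sphere, which has at most $Cy^{-4N}$ points. Since $\|{\cal C}\|$ is tame, a union bound shows that the event $\|{\cal C}^{-1}\|\ge3/y$ is negligible. Thus $\|{\cal C}^{-1}\|$ is tame.

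\section{Bounds on the stationary distribution implied by entropy contraction}\label{AppB}

We assume that a stationary distribution exists and that $\Lambda>0$, and we derive Eq.~(\ref{static}). Besides Sect.~\ref{model}, we use only Eq.~(\ref{super}), the smoothness and positivity of $\rho^\circ$, and $\chi^2\le\eta$. None of these required $\alpha>0$.

The exponential moment follows by a variant of the usual passage from a spectral gap to exponential integrability \cite{AS}. We choose $t$ with $\chi(t)\le1/4$ and set $V=\min({\rm e}^{\theta\cH/2},n)$. For small $\theta$, Eq.~(\ref{expmom}) gives $\Ex_zV(z(t))^3\le2V(z)^3$ for every $n$. In the stationary state the Cauchy-Schwarz inequality yields
\begin{equation}
(\av{V^2})^2\le\av{V(z(0))V(z(t))}\,\av{V(z(t))^3/V(z(0))}\le\Big[(\av V)^2+\tfrac14\av{V^2}\Big]\,2\av{V^2},
\end{equation}
so that $\av{V^2}\le4(\av V)^2$. Let $M$ be such that ${\rm e}^{\theta\cH/2}>M$ has stationary probability at most $1/16$. Then $\av V\le M+\|V\|_2/4\le M+\av V/2$, and hence $\av{V^2}\le16M^2$. Letting $n\to\infty$ gives $\av{{\rm e}^{\theta\cH}}<\infty$.

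For the lower bound let $w=-\ln\rho^\circ$ and $S=\{z:w(z)>b\,\cH(z)\}$ with $b\ge1$. We show that $S$ is empty for large $b$. Constants below depend neither on $b$ nor on $z$. Fix $z\in S$, put $w_0=w(z)$ and $L=6(1+g)$, and run the reference dynamics from $\bar z$ for unit time. We claim that for large $b$
\begin{equation}\label{claim}
{\rm Prob}\big[w(z(1))\le Lw_0\big]<1/6 .
\end{equation}

Suppose the opposite. By Eq.~(\ref{Green}), the law of $z(1)$ conditioned on this event has density at most $C{\rm e}^{\cH(z)}$. Its Kullback-Leibler entropy is thus at most $C+\cH(z)+Lw_0\le Cw_0$. We continue from time one with the original dynamics. Since $\Lambda>0$, this entropy has fallen below $1/8$ at a time $t\le C\ln(2w_0)$. Fix $R$ such that $\{\cH\le R\}$ has stationary probability at least $3/4$. By Pinsker's inequality its conditional probability at time $t$ is at least $1/2$. Under the unconditioned composite path measure $\widetilde P$, the event $\cH(t)\le R$ therefore has probability at least $1/12$.

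Let $P$ be the path measure of the original dynamics started at $\bar z$. Equation~(\ref{super}) gives
\begin{equation}\label{change}
{\rm e}^{-w_0}\ge c\,\widetilde\Ex\big[1_{\cH(t)\le R}\,{\rm e}^{-\Xi}\big],\qquad\Xi=\Sigma(t)+\ln\frac{\dd\widetilde P}{\dd P}.
\end{equation}
By Eq.~(\ref{heat}) and Girsanov's formula, $\Xi$ is a sum of integrals of $\dd s$, $p_i^2\dd s$ and $p_i\dd\widetilde W_i$ with bounded deterministic coefficients. Here $i\in B$ and $\widetilde W$ is a Wiener process under $\widetilde P$. The energy balance for the composite dynamics gives $\widetilde\Ex\int_0^t\sum_{i\in B}p_i^2\dd s\le C[\cH(z)+t]$, and hence $\widetilde\Ex|\Xi|\le C[\cH(z)+t]$.

By Markov's inequality, the events $\cH(t)\le R$ and $|\Xi|\le24\,\widetilde\Ex|\Xi|$ occur together with probability at least $1/24$. Equation~(\ref{change}) then implies
\begin{equation}
w_0\le C\cH(z)+C\ln(2w_0)\le Cw_0/b+C\ln(2w_0).
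\end{equation}
Since $w_0>b$, this is impossible for large $b$, which proves Eq.~(\ref{claim}).

Markov's inequality and the energy balance also give ${\rm Prob}[\cH(1)>L\cH(z)]\le1/6$. With probability at least $2/3$ we thus have $w(z(1))>Lw_0>bL\cH(z)\ge b\,\cH(1)$. In that case $z(1)$ lies in $S$ and has a larger value of $w$ than $z$.

This is incompatible with detailed balance for the reference dynamics \cite{Risken,MNV}. In terms of its Green's function $G^\bullet$, detailed balance states that the joint density $\rho^\bullet(z)G_1^\bullet(\bar z,z')$ is symmetric in $z$ and $z'$. Under this density the event $\{z,z'\in S,\ w(z')>w(z)\}$ has probability at least $\frac23\int_S\rho^\bullet$. By symmetry, so does the event with the inequality reversed. The two events are disjoint and both lie in $\{z\in S\}$, which has probability $\int_S\rho^\bullet$. Hence $\int_S\rho^\bullet=0$. Since $S$ is open, it is empty, and $\rho^\circ\ge{\rm e}^{-b\cH}$ everywhere.

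\end{document}
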